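\documentclass[twoside,12pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fm}{\mathfrak m}
\newcommand{\lra}{\longrightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\theoremstyle{plain}
\newtheorem{Thm}{\sc Theorem}[section]
\newtheorem*{Main}{\sc Main Theorem}
\newtheorem{Prop}[Thm]{\sc Proposition}
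\newtheorem{Lem}[Thm]{\sc Lemma}
\newtheorem*{Claim}{\sc Claim}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\newtheorem*{Rem*}{Remark}

\begin{document}

\title{The Nagaraj--Seshadri conjecture on degenerations of moduli spaces of bundles with fixed determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nagaraj and Seshadri conjectured an intrinsic description of the limit of the moduli space of semistable bundles with fixed determinant when the curve acquires a non-separating node. Sun proved that the description is correct for the underlying set. We settle the question for the scheme. The conjecture holds if and only if the difference of the two points over the node is not a torsion point of small order, with an exact bound in terms of the rank. In that case, the limit is normal and has rational singularities. Otherwise, it is non-reduced and depends on the smoothing. The results hold for any rank, degree, and number of nodes.
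\end{abstract}

\section{Introduction}
Let $X$ be an irreducible projective nodal curve of arithmetic genus $g\ge2$ over an algebraically closed field $k$ of characteristic zero, and let $L$ be a torsion free sheaf of rank one and degree $d$ on $X$. A \emph{smoothing} of $(X,L)$ consists of a flat projective family $\cX\lra\Spec k[[t]]$ with closed fibre $X$ and smooth generic fibre, and a flat deformation $\cL$ of $L$ on $\cX$. Fix $r\ge2$. The moduli space of semistable bundles of rank $r$ and determinant $\cL$ on the generic fibre has a closure $\cN$ in the relative moduli space of semistable torsion free sheaves. The closed fibre $N$ of $\cN$ is called the \emph{specialization}. It is a closed subscheme of the moduli space $U_X(r,d)$ of semistable torsion free sheaves on $X$.

For a curve with one node, Nagaraj and Seshadri introduced the subset $U_X(r,L)\subset U_X(r,d)$ of classes of sheaves $F$ which admit a homomorphism $\ext^rF\lra L$ that is an isomorphism away from the node. They conjectured (\cite{NS}, p.~136; we follow the formulation in \cite{Sun}) that (a) the vector bundles are dense in $U_X(r,L)$ if $L$ is invertible, and (b) $U_X(r,L)$ is the specialization. Sun \cite{Sun} proved (a) and showed that $U_X(r,L)$ is the set underlying $N$. As he points out, this leaves the scheme structure undetermined, so that two questions about (b) remain:
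\begin{itemize}
\item Does $N$ have embedded points?
\item Is the subscheme $N$ independent of the smoothing?
\end{itemize}
Several related schemes have been constructed. Sun found a Cohen--Macaulay degeneration inside the Gieseker space for invertible $L$ and $(r,d)=1$, provided that $r\le3$, or that $r=4$ and the normalization of $X$ is not hyperelliptic (\cite{Sun}, Theorem 2). Bhosle \cite{Bhosle} put a scheme structure on the locus by means of generalized parabolic bundles. For $L=\cO_X$, Schmitt \cite{Schmitt12} studied a moduli space of pairs $(F,\ext^rF\lra\cO_X)$ and its map to $U_X(r,d)$. Also for trivial determinant, Belkale and Gibney \cite{BG} obtained from conformal blocks a flat degeneration with normal fibres, which is not constructed as a subscheme of $U_X(r,d)$. In this paper, we answer both questions for $N$ itself.

To state the result, let $z_1,\dots,z_s$, $s\ge1$, be the nodes of $X$, $\nu\colon\wt X\lra X$ the normalization, and $\nu^{-1}(z_i)=\{p_i,q_i\}$. A torsion free sheaf $F$ of rank $r$ has \emph{type} $a_i$ at $z_i$, if $F_{z_i}\cong\cO_{z_i}^{\oplus(r-a_i)}\oplus\fm_{z_i}^{\oplus a_i}$. We write $b_i\in\{0,1\}$ for the type of $L$, and set $\wt F:=\nu^*F/\text{torsion}$, $\wt L:=\nu^*L/\text{torsion}$. A homomorphism $\delta\colon\ext^rF\lra L$ which is an isomorphism away from the nodes induces an isomorphism
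\begin{equation}\label{orders}
\det\wt F\ \cong\ \wt L\Bigl(-\sum_{i=1}^s(n_ip_i+m_iq_i)\Bigr),\qquad m_i,n_i\ge0.
\end{equation}
We call $\delta$ a \emph{determinant of $F$}, if $m_i+n_i=a_i-b_i$ for all $i$. Let $\Det(F)$ be the set of determinants of $F$ up to scalars, and $U_X(r,L)$ the set of classes of semistable sheaves $F$ of degree $d$ with $\Det(F)\neq\varnothing$. Since $\deg\wt F=d-\sum a_i$ and $\deg\wt L=d-\sum b_i$, the numerical condition is automatic for $s=1$, and we recover the definition of Nagaraj and Seshadri. For $s>1$, we impose it at every node.

\begin{Main}
{\rm 1.} For every smoothing, the set underlying $N$ is $U_X(r,L)$, and the closed fibre of the normalization of $\cN$ is a normal variety with rational singularities. Let $F$ be a polystable sheaf with $[F]\in N$. If $F$ has exactly one determinant, then $N$ is normal with rational singularities at $[F]$. If it has more than one, then $N$ is not reduced at $[F]$.

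{\rm 2.} Suppose that $\wt X$ has positive genus. Then, the following conditions are equivalent:
\begin{enumerate}
\item[\rm i)] There is no relation $\sum_{i=1}^s\ell_i(p_i-q_i)\sim0$ on $\wt X$ with integers $\ell_i$, not all zero, such that $|\ell_i|\le r-2+b_i$ for all $i$.
\item[\rm ii)] For some smoothing, $N$ is reduced.
\item[\rm iii)] For every smoothing, $N$ is a normal variety with rational singularities.
\item[\rm iv)] The closed subscheme $N\subset U_X(r,d)$ is the same for all smoothings.
\end{enumerate}
If they fail, infinitely many different subschemes occur as specializations.
\end{Main}

\begin{Rem*}
i) If $X$ has one node, then $\wt X$ has positive genus. Let $o\in\{2,3,\dots,\infty\}$ be the order of $\cO_{\wt X}(p_1-q_1)$. Conjecture (b) is true if and only if
$$
o\ge r-1\quad(L\text{ invertible}),\qquad\qquad o\ge r\quad(L\text{ not invertible}).
$$
Thus, it is true in every rank for a general curve, and for all curves when $r=2$, or when $r=3$ and $L$ is invertible. In the remaining cases, it fails for some curves of every genus (Example \ref{example}). By condition iv), no choice of a scheme structure on $U_X(r,L)$ repairs it there.

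ii) If $\wt X$ is rational, Part 1 and the implication i)$\Longrightarrow$iii) still hold. We do not claim the converse in that case.
\end{Rem*}

The proof identifies the analytic branches of the closure in the quot scheme. There is one branch for each determinant of $F$, and it is smooth over a product of explicit degenerations of special linear groups. Every branch has a normal closed fibre. Nilpotent elements appear precisely where two branches meet.

\section*{Conventions}
The field $k$ is algebraically closed of characteristic zero. We will need smoothings with more than one parameter. So, unless otherwise stated, $R:=k[[t_1,\dots,t_h]]$, $h\ge1$, with quotient field $K$, and $(\cX,\cL)$ is a flat projective deformation of $(X,L)$ over $S:=\Spec R$ with smooth generic fibre. Products are taken over $S$. A hat on a scheme denotes the spectrum of its completed local ring at the point under consideration, and products of such schemes are completed. A morphism between them is \emph{formally smooth}, if it adjoins power series variables. An \emph{arc} is a local $k$-morphism from $\Spec k[[\tau]]$. In the spectrum of a complete local noetherian $k$-algebra with residue field $k$, every non-empty open subset of the punctured spectrum contains the generic point of an arc: normalize a one dimensional integral closed subscheme which meets it.

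\section{Preliminaries}
\subsection{Geometric Invariant Theory}
\paragraph{Singularities. ---}
We use two results on a connected reductive group $H$ acting rationally on a finitely generated algebra $A$ over an algebraically closed field of characteristic zero. Rational singularities are understood to be normal. They are Cohen--Macaulay, are preserved by products, and depend only on the completed local rings.

\begin{Thm}\label{invariants}
{\rm i) (Boutot \cite{Boutot})} If $\Spec A$ has rational singularities, so has $\Spec A^H$.

{\rm ii) (\cite{Popov}; \cite{Timashev}, Appendix D)} Let $V\subset H$ be a maximal unipotent subgroup. If $A^V$ is a domain with rational singularities, so is $A$.
\end{Thm}

\paragraph{The Parameter Space. ---}
The relative moduli space $\cU\lra S$ of semistable torsion free sheaves of rank $r$ and degree $d$ is projective. It is the good quotient of an open subscheme $\fQ$ of a quot scheme by a general linear group $G$ (\cite{Simpson}, Theorem 1.21, applied to the Hilbert scheme of tricanonical curves and pulled back to $S$). The closed orbits in the closed fibre correspond to the polystable sheaves. The stabilizer of a point is the automorphism group of its sheaf, so it is connected. Since the characteristic is zero, forming the quotient commutes with base change and preserves closed embeddings and flatness over $S$.

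Write
$$
\wh\cO_{\cX,z_i}\ \cong\ R[[x,y]]/(xy-\pi_i),\qquad 0\neq\pi_i\in\fm_R,
$$
where $x$ is a coordinate at $p_i$ and $y$ one at $q_i$. The family $\cX$ is smooth over $S^\circ:=\{\pi_1\cdots\pi_s\neq0\}$. Over $S^\circ$, the determinant morphism from $\fQ$ to the relative Picard scheme is smooth. Hence, the locus $\fN^\circ$ where the determinant equals $\cL$ is smooth over $S^\circ$. Its geometric fibres are irreducible. We let $\fN$ be the closure of $\fN^\circ$ in $\fQ$. Its quotient $\cN\subset\cU$ is the closure of the fixed determinant moduli space of the generic fibre.

\subsection{Torsion Free Sheaves at a Node}
We drop the index $i$. Let $A$ be a complete local noetherian $R$-algebra and $A_z:=A[[x,y]]/(xy-\pi)$. Denote by $Y_a$ the $S$-scheme of pairs $(P,Q)$ of $(a\times a)$-matrices with $PQ=QP=\pi\cdot{\rm id}$. Its \emph{origin} is the point $(0,0)$ of the closed fibre. For $(P,Q)\in Y_a(A)$, let $M(P,Q)$ be the $A_z$-module with generators $e=(e_1,\dots,e_a)$, $f=(f_1,\dots,f_a)$ and relations
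$$
x\cdot e=f\cdot Q,\qquad y\cdot f=e\cdot P.
$$
Where $y$ is invertible, $e$ is a basis, and where $x$ is invertible, $f$ is one.

\begin{Thm}[Faltings]\label{faltings}
Let $\mathfrak q$ be a closed point in the closed fibre of $\fQ$, $F$ its sheaf, $B=\Spec\Lambda$ the completion of $\fQ$ at $\mathfrak q$, and $\cF$ the universal sheaf on $\cX\times B$. There are pairs $(P_i,Q_i)\in Y_{a_i}(\Lambda)$ with entries in $\fm_\Lambda$ and isomorphisms
$$
\wh\cF_{z_i}\ \cong\ \Lambda_{z_i}^{\oplus(r-a_i)}\oplus M(P_i,Q_i),\qquad i=1,\dots,s,
$$
such that the induced morphism $B\lra\prod_i\wh Y_{a_i}$ is formally smooth. Its differential annihilates every tangent vector of the closed fibre of $B$ which deforms $F$ in a locally trivial way.
\end{Thm}
\begin{proof}
By \cite{Faltings}, Section 3, the completion $\wh Y_{a_i}$ at the origin, with the above module, is a miniversal deformation of $\wh F_{z_i}$. The scheme $B$ is versal for $F$, and restricting deformations of $F$ to the nodes is formally smooth, because $H^2(X,\mathcal End(F))=0$. Finally, a versal deformation is formally smooth over a miniversal one.
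\end{proof}

The theorem also applies in rank one. If $b=1$, we write $\wh\cL_z=M(\xi,\eta)$ with $\xi,\eta\in\fm_R$, $\xi\eta=\pi$, and call the generators $\lambda:=e_1$, $\lambda':=f_1$. If $b=0$, we set $\xi:=1$ and let $\lambda=\lambda'$ be a basis of $\wh\cL_z$. For the module $A_z^{\oplus(r-a)}\oplus M(P,Q)$, let $\omega$ be the exterior product of the basis vectors of the free summand and
$$
\eps:=\omega\wedge e_1\wedge\dots\wedge e_a,\qquad\eps':=\omega\wedge f_1\wedge\dots\wedge f_a.
$$
Thus, $\eps,\lambda$ are bases where $y$ is invertible, $\eps',\lambda'$ are bases where $x$ is invertible, and
\begin{equation}\label{transition}
y^a\eps'=\det(P)\cdot\eps,\qquad y^b\lambda'=\xi\cdot\lambda.
\end{equation}

\begin{Lem}\label{extension}
Suppose that $\pi$ is not a zero divisor in $A$, that $m,n\ge0$, $m+n=a-b$, and that $\det P=u\,\xi\pi^n$ with $u\in A^*$. Then, there is an $A_z$-linear map
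$$
\theta\colon\ext^r\bigl(A_z^{\oplus(r-a)}\oplus M(P,Q)\bigr)\lra\wh\cL_z\otimes A_z
$$
with
\begin{equation}\label{theta}
\theta(\eps)=y^m\lambda,\qquad\theta(\eps')=u\,x^n\lambda'.
\end{equation}
Its cokernel is annihilated by $\pi^a$.
\end{Lem}
\begin{proof}
After inverting $\pi=xy$, both modules are free of rank one, and (\ref{transition}) shows that the two formulae define the same map. The target is $A$-flat, so it embeds into its localization at $\pi$. We have to check that the generators of the source are mapped into it. Those which survive the localization have the form $\omega\wedge e_J\wedge f_{J'}$ with $|J|+|J'|=a$. If $|J'|\le m$, this element is a minor of $P$ times $\pm y^{-|J'|}\eps$, and the first formula applies. Otherwise, $|J|\le a-m-1\le n$, the element is a minor of $Q$ times $\pm x^{-|J|}\eps'$, and the second formula applies. The image contains $\pi^m\lambda$ and $\pi^n\lambda'$.
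\end{proof}

\paragraph{Admissible Pairs. ---}
For $a>0$, we call a pair $(m,n)$ of integers \emph{admissible}, if
$$
m+n=a-b\qquad\text{and}\qquad m,n\ge1-b.
$$
Equivalently, $m=a-b-n$ and $1-b\le n\le a-1$.

\begin{Lem}\label{admissible}
Let $\delta$ be a determinant of $F$.

{\rm i)} If $a_i=0$, then $b_i=m_i=n_i=0$, and $\delta$ is an isomorphism at $z_i$.

{\rm ii)} If $a_i>0$, then $(m_i,n_i)$ is admissible. There is a unique $u_i^0\in k^*$, such that $\delta$ is given at $z_i$ by {\rm(\ref{theta})} with $u=u_i^0$, up to a unit of $\wh\cO_{X,z_i}$.

{\rm iii)} The tuple $(n_1,\dots,n_s)$ determines $\delta$ up to a scalar. In particular, $\Det(F)$ is finite.
\end{Lem}
\begin{proof}
Ad i). We have $0\le m_i+n_i=-b_i$.

Ad ii). Here, $P=Q=0$, so that $x\eps=y\eps'=0$. Hence, $\delta(\eps)=y^m\phi(y)\lambda$ and $\delta(\eps')=x^n\psi(x)\lambda'$ with invertible power series $\phi$, $\psi$. If $b=0$, the element $\delta(\eps)$ of a free module is annihilated by $x$, whence $m\ge1$. Likewise, $n\ge1$. Take $u^0:=\psi(0)/\phi(0)$.

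Ad iii). The quotient of two determinants with the same tuple is a rational function on $\wt X$ without zeroes and poles.
\end{proof}

\section{Construction of the Local Models}
Fix a node, an integer $a>0$, and an admissible pair $(m,n)$. Set $c:=\xi\pi^n$. We define $Z\subset Y_a$ as the scheme theoretic closure of the subscheme $\{\det P=c\}$ of the generic fibre of $Y_a$.

\begin{Prop}\label{model}
{\rm i)} The scheme $Z$ is flat over $S$, and its geometric fibres are normal varieties with rational singularities.

{\rm ii)} Over $\{\pi\neq0\}$, it is the subscheme $\{\det P=c\}$ of $Y_a$.

{\rm iii)} It contains the origin.
\end{Prop}
\begin{proof}
Ad i). The coordinate ring $A$ of $Z$ is the $R$-subalgebra of $A_K:=K[P]/(\det P-c)$ generated by the entries of $P$ and of $Q=\pi P^{-1}$. The $k$-group $H:=\SL_a\times\SL_a$ acts on it by $(P,Q)\longmapsto(g_1Pg_2^{-1},g_2Qg_1^{-1})$. Let $V$ be the maximal unipotent subgroup where $g_1$ is lower and $g_2$ is upper triangular, and $\Delta_j$ the upper left $(j\times j)$-minor of $P$. Over an algebraic closure of $K$, rescaling identifies $\{\det P=c\}$ with $\SL_a$. By the Peter--Weyl theorem, $A_K^V$ is the polynomial ring $K[\Delta_1,\dots,\Delta_{a-1}]$, and different monomials have different weights.

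Let
$$
D:=\diag(\underbrace{1,\dots,1}_{m},\underbrace{\xi}_{b},\underbrace{\pi,\dots,\pi}_{n}),\qquad
\varphi_j:=\Delta_j/\Delta_j(D),\quad j=1,\dots,a-1.
$$
We assert that
\begin{equation}\label{Vinv}
A^V\ =\ R[\varphi_1,\dots,\varphi_{a-1}].
\end{equation}
For $j\le m$, we have $\varphi_j=\Delta_j\in A$. For $j>m$, we have $\Delta_j(D)=\xi\pi^{j-m-b}=c/\pi^{a-j}$. By Jacobi's identity, the lower right minor of $Q$ of size $a-j$ equals $\pi^{a-j}\Delta_j/c=\varphi_j$. So, all the $\varphi_j$ lie in $A$. Conversely, $A^V$ is spanned by weight vectors, and a weight vector is $\kappa$ times a monomial in the $\varphi_j$, for some $\kappa\in K$. Now, $\det D=c$, and both $D$ and $\pi D^{-1}$ have entries in $R$. Therefore, evaluation at $P=D$ maps $A$ to $R$. It maps each $\varphi_j$ to $1$, so that $\kappa\in R$. This proves (\ref{Vinv}).

The decomposition into isotypical components reads $A\cong\bigoplus_\chi W_\chi\otimes_kA^V_\chi$, where $W_\chi$ is the irreducible $H$-module of highest weight $\chi$. By (\ref{Vinv}), $A$ is a free $R$-module. The decomposition also shows that, for every algebraically closed field $k'$ over $R$,
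$$
(A\otimes_Rk')^V\ =\ A^V\otimes_Rk'\ =\ k'[\varphi_1,\dots,\varphi_{a-1}]
$$
is a polynomial ring. We conclude by Theorem \ref{invariants}, ii).

Ad ii). Since $c$ divides $\pi^a$, it is a unit in $R[1/\pi]$. So, $\{\det P=c\}$ is smooth over $\{\pi\neq0\}$ and is the closure of its generic fibre.

Ad iii). Choose an arc in $S$ on which $\pi\neq0$. After a ramified base change, $c$ has an $a$-th root $\rho\in k[[\tau]]$. Admissibility gives $0<\ord c<a\cdot\ord\pi$. Thus, $(\rho\cdot{\rm id},\pi\rho^{-1}\cdot{\rm id})$ is an arc in $Y_a$ through the origin, and its generic point lies in $Z$, by ii).
\end{proof}

\begin{Rem}
The family $Z$ is one of the degenerations of $\SL_a$ of Popov \cite{Popov} and Vinberg \cite{Vinberg}. What we need beyond their construction is that the entries of $P$ and $Q$ already generate its coordinate ring, so that no normalization is required.
\end{Rem}

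\section{Analysis of the Branches}
We fix $\mathfrak q$, $F$, $B$, $\cF$, and the local isomorphisms as in Theorem \ref{faltings}, and set $I:=\{\,i\mid a_i>0\,\}$. Let $\wh\fN:=\fN\times_\fQ B$. This scheme is reduced, because $\fN$ is reduced and excellent. It is empty if $\mathfrak q\notin\fN$. The core of the paper is

\begin{Thm}\label{branches}
The irreducible components of $\wh\fN$ correspond bijectively to the elements of $\Det(F)$. The component $B_\delta$ belonging to $\delta$ is formally smooth over $\prod_{i\in I}\wh Z_i$, where $Z_i\subset Y_{a_i}$ is the local model for the pair $(m_i,n_i)$ of $\delta$.
\end{Thm}

\subsection{The Branch Attached to a Determinant}
Let $\delta\in\Det(F)$, and let $T$ be the completion of $\mathbb G_{m,S}^I$ at the point $(u_i^0)$ from Lemma \ref{admissible}. We first construct a substitute for the determinant morphism. Take a point of $B\times T$ with values in a local artinian $R$-algebra $A$ with residue field $k$. It yields a sheaf $\cF_A$ with local presentations, and units $u_i\in A^*$, $i\in I$. Away from the nodes $z_i$, $i\in I$, both $\cF_A$ and $\cL_A$ are locally free, so that we have the line bundle $\mathcal Hom(\det\cF_A,\cL_A)$ there.

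Since $\pi_i$ is nilpotent in $A$, the punctured spectrum of $A_{z_i}$ is the \emph{disjoint} union of the open sets $\{x\neq0\}$ and $\{y\neq0\}$. Hence, the formulae (\ref{theta}) with $u=u_i$ define a trivialization $\theta_i$ of our line bundle on this punctured spectrum, without any condition on $P_i$. By formal gluing (\cite{Stacks}, Tag 05E5), the line bundle extends to a line bundle $\cM_A$ on $\cX_A$ which has the basis $\theta_i$ at $z_i$. Note that
\begin{quote}
$(*)$\quad a trivialization of $\cM_A$ is an isomorphism $\det\cF_A\lra\cL_A$ away from the $z_i$, $i\in I$, which agrees at each of these nodes with $\theta_i$ up to a unit of $A_{z_i}$.
\end{quote}
The construction is functorial in $A$, and $\delta$ trivializes $\cM_k$. So, we obtain a morphism $\mu\colon B\times T\lra\wh\Pic$ to the completion of $\Pic_{\cX/S}$ at $[\cO_X]$. Set $h_i:=\diag(u_i,1,\dots,1)$ and
$$
\Phi:=\bigl(\mu,\,(P_ih_i^{-1},h_iQ_i)_{i\in I}\bigr)\colon\ B\times T\lra\wh\Pic\times\prod_{i\in I}\wh Y_{a_i}.
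$$
Using Proposition \ref{model}, iii), we define
$$
B_\delta\ :=\ \Phi^{-1}\Bigl(\{\cO_\cX\}\times\prod_{i\in I}\wh Z_i\Bigr).
$$
On $B_\delta$, we have
\begin{equation}\label{deteq}
\det P_i\ =\ u_i\,\xi_i\pi_i^{n_i},\qquad i\in I.
\end{equation}

\begin{Lem}\label{smooth}
The morphism $\Phi$ is formally smooth, and the projection $B_\delta\lra B$ is a closed embedding.
\end{Lem}
\begin{proof}
The map $(P,Q,u)\longmapsto(Ph^{-1},hQ,u)$, $h=\diag(u,1,\dots,1)$, is an automorphism of $Y_a\times\mathbb G_m$. By Theorem \ref{faltings}, the source of $\Phi$ is therefore formally smooth over $\prod\wh Y_{a_i}$. So is the target. Thus, it suffices to show that $d\mu$ maps the relative tangent space at the closed point onto $H^1(X,\cO_X)$. This space contains the tangent vectors of the closed fibre of $T$ and those of $B$ which deform $F$ locally trivially.

Let $\nu'\colon X'\lra X$ be the normalization at the $z_i$, $i\in I$. As $X'$ is connected, there is the exact sequence
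$$
0\lra k^I\lra H^1(X,\cO_X)\lra H^1(X',\cO_{X'})\lra0.
$$
Varying $u_i$ changes just the identification of the fibres of $\nu'^*\cM$ at $p_i$ and $q_i$. Hence, $d\mu$ maps the tangent space of $T$ isomorphically onto $k^I$.

Next, let $\mathcal A$ be a first order deformation of $\cO_X$. The locally trivial deformation $F\otimes\mathcal A$ comes from a tangent vector of $B$, along which all $P_i$ and $Q_i$ vanish. Let $F'$ and $L'$ be the pullbacks of $F$ and $L$ to $X'$ modulo torsion. Then, $\eps'$ and $\eps$ are bases of $\det(F'\otimes\nu'^*\mathcal A)$ at $p_i$ and $q_i$, respectively. Consequently,
$$
\nu'^*\cM\ \cong\ \det(F'\otimes\nu'^*\mathcal A)^{-1}\otimes L'\Bigl(-\sum_{i\in I}(n_ip_i+m_iq_i)\Bigr)\ \cong\ \nu'^*\mathcal A^{\otimes-r}.
$$
These classes fill $H^1(X',\cO_{X'})$. This proves the first assertion.

A tangent vector of the closed fibre of $B_\delta$ which projects to zero in $B$ is tangent to $T$ and annihilated by $d\mu$. We have just seen that it must be zero. For complete local rings, this implies the second assertion.
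\end{proof}

By Proposition \ref{model}, $\prod Z_i$ is flat over $S$ with geometrically normal fibres, so it is normal. It is also excellent. Lemma \ref{smooth} therefore shows that $B_\delta$ is normal, hence integral, and flat over $S$. We view it as a closed subscheme of $B$.

\begin{Lem}\label{contained}
$B_\delta\subset\wh\fN$.
\end{Lem}
\begin{proof}
Write $B_\delta=\Spec A$ and $A_j:=A/\fm_A^j$. The line bundles $\cM_{A_j}$ are trivial. We may choose compatible trivializations, because $H^0(\cO_{\cX_{A_j}})=A_j$ and units lift. By $(*)$, (\ref{deteq}), and Lemma \ref{extension} (applied to $A$), they extend to a compatible system of homomorphisms $\ext^r\cF_{A_j}\lra\cL_{A_j}$ on all of $\cX_{A_j}$. Their cokernels are annihilated by $\Pi:=(\pi_1\cdots\pi_s)^r$. By Grothendieck's existence theorem, the system comes from a homomorphism $\ext^r\cF_A\lra\cL_A$, and $\Pi$ annihilates its cokernel, too. Over $S^\circ$, this is a surjection of line bundles, i.e., an isomorphism. So, the dense open part of $B_\delta$ over $S^\circ$ maps to $\fN^\circ$.
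\end{proof}

\subsection{Limits along Arcs}
We now show that there are no other branches.

\begin{Prop}\label{arcs}
Every arc in $\wh\fN$ whose generic point lies over $S^\circ$ is contained in $B_\delta$ for some $\delta\in\Det(F)$.
\end{Prop}
\begin{proof}
We pull everything back to $R':=k[[\tau]]$. On the complement of the nodes in $\cX_{R'}$, the sheaves $\det\cF$ and $\cL$ are line bundles, and they are isomorphic on the generic fibre. The closed fibre is irreducible and reduced. So, after multiplying by a power of $\tau$, we obtain an isomorphism $\delta'\colon\det\cF\lra\cL$ on the whole complement of the nodes (compare \cite{Sun}, Lemma 1.9).

Fix a node, and put $\cO':=R'[[x,y]]/(xy-\pi)$ and $v:=\ord\pi$. This ring is normal. The prime ideals $\mathfrak p:=(y,\tau)$ and $\mathfrak p'':=(x,\tau)$ satisfy
$$
{\rm div}(y)=v\cdot\mathfrak p,\qquad{\rm div}(x)=v\cdot\mathfrak p'',\qquad{\rm div}(\tau)=\mathfrak p+\mathfrak p'',
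$$
and each of them generates the class group $\mathbb Z/v\mathbb Z$ of this $A_{v-1}$-singularity. It follows that every unit of $\cO'[1/y]$ is a unit of $\cO'$ times a power of $y$, and similarly for $x$. Hence,
$$
\delta'(\eps)=w\,y^m\lambda,\qquad\delta'(\eps')=w\,u\,x^n\lambda',\qquad w,u\in\cO'^*,\quad m,n\in\mathbb Z.
$$
From (\ref{transition}), we get
$$
\det P\ =\ u\,\xi\,x^ny^{a-b-m}.
$$
The elements $\det P$ and $\xi$ belong to $R'$, so each of them has the same order along $\mathfrak p$ as along $\mathfrak p''$. Therefore, $n=a-b-m$ and $\det P=u\,\xi\pi^n$. In particular, $u\in R'^*$.

If $a=0$, then $\xi\pi^n$ is a unit. Since $0<\ord\xi<v$ for $b=1$, this forces $b=m=n=0$, and $\delta'$ extends to an isomorphism at the node. If $a>0$, the entries of $P$ and $Q$ are divisible by $\tau$ and $\det P\cdot\det Q=\pi^a$. So, $0<\ord(\xi\pi^n)<av$, which means that $(m,n)$ is admissible. By Lemma \ref{extension}, $\delta'=w\cdot\theta$ extends over the node.

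The reduction $\delta$ of $\delta'$ modulo $\tau$ is, thus, a determinant of $F$. Its pairs are the $(m_i,n_i)$ just found, and $u_i\equiv u_i^0$ modulo $\tau$. The arc and the $u_i$ define an arc in $B\times T$. On it, $\mu$ is trivial, by $(*)$, and $(P_ih_i^{-1},h_iQ_i)$ lies in $Z_i$, by Proposition \ref{model}, ii). Hence, it lies in $B_\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{branches}]
The part of $\wh\fN$ over $S^\circ$ is dense, because $B\lra\fQ$ is flat. If it were not covered by the finitely many closed subschemes $B_\delta$, we would find an arc contradicting Proposition \ref{arcs}. With Lemma \ref{contained}, we see that $\wh\fN$ is the union of the integral schemes $B_\delta$. Each $B_\delta$ contains an arc with generic point over $S^\circ$. By (\ref{deteq}), the orders of the $\det P_i$ along that arc determine the $n_i$, hence $\delta$. So, no $B_\delta$ is contained in another one. The last assertion of the theorem follows from Lemma \ref{smooth}.
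\end{proof}

\section{The Proof of the Main Theorem}
\subsection{Passing to the Quotient}
Let $\wt\cN\lra\cN$ be the normalization and $\wt N$ the closed fibre of $\wt\cN$. The number $h$ of parameters is still arbitrary.

\begin{Thm}\label{quotient}
{\rm i)} The set underlying the closed fibre of $\cN$ is $U_X(r,L)$.

{\rm ii)} The scheme $\wt\cN$ is flat over $S$, and $\wt N$ is a normal variety with rational singularities.

{\rm iii)} If $F$ is polystable, the number of points of $\wt\cN$ over $[F]$ is $\#\Det(F)$. If this number is one, then $\cN$ is normal at $[F]$.
\end{Thm}
\begin{proof}
Ad i). By Theorem \ref{branches}, $\mathfrak q\in\fN$ if and only if $\Det(F)\neq\varnothing$.

Ad ii). The action of $G$ lifts to the normalization $\wt\fN$ of $\fN$. As $\wt\fN\lra\fN$ is finite, $\wt\fN$ has a good quotient. It is normal, finite over $\cN$, and agrees with $\cN$ over $S^\circ$. So, it is $\wt\cN$. For excellent schemes, normalization commutes with completion. Hence, the completions of $\wt\fN$ at the points over $\mathfrak q$ are the $B_\delta$, $\delta\in\Det(F)$. By Theorem \ref{branches} and Proposition \ref{model}, $\wt\fN$ is flat over $S$ along its closed fibre, and this fibre has rational singularities.

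The locus where $\wt\fN$ is not flat is closed and invariant. Its image in the projective $S$-scheme $\cU$ is closed and misses the closed fibre, so it is empty. Thus, $\wt\cN$ is flat. By Theorem \ref{invariants}, i), $\wt N$ has rational singularities. It is connected, by Zariski's connectedness theorem, and therefore irreducible.

Ad iii). Here, the orbit of $\mathfrak q$ is closed. The points of $\wt\cN$ over $[F]$ correspond to the orbits in $\wt\fN$ over $G\cdot\mathfrak q$, because an orbit in $\wt\fN$ is closed if and only if its image in $\fN$ is. The connected stabilizer of $\mathfrak q$ acts trivially on the finite fibre over $\mathfrak q$. So, there are $\#\Det(F)$ such orbits. If there is just one, then $\wh\fN=B_\delta$ is normal. The non-normal locus of $\fN$ is then a closed invariant subset disjoint from $G\cdot\mathfrak q$. Its image in $\cN$ is closed and misses $[F]$, and $\cN$ is normal outside that image.
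\end{proof}

\paragraph{Proof of Part 1. ---}
Let $R=k[[t]]$, and consider the exact sequence of coherent sheaves on $\cN$
\begin{equation}\label{conductor}
0\lra\cO_\cN\lra\cO_{\wt\cN}\lra\cC\lra0.
\end{equation}
The sheaf $\cC$ is annihilated by a power of $t$. By Theorem \ref{quotient}, iii), its support is the set $\Sigma$ of classes of polystable sheaves with more than one determinant. Outside $\Sigma$, the scheme $N$ agrees with $\wt N$. Since $t$ is not a zero divisor on $\wt\cN$, the snake lemma gives
$$
\ker\bigl(\cO_N\lra\cO_{\wt N}\bigr)\ \cong\ \ker\bigl(t\colon\cC\lra\cC\bigr).
$$
The left hand side is the nilradical of $\cO_N$, because $\wt N$ is reduced and maps onto $N$. The right hand side has the same support as $\cC$. Hence, $N$ is non-reduced exactly along $\Sigma$.\qed

\paragraph{Proof of the Equivalence of i), ii), and iii). ---}
By Part 1, we have to show that i) holds if and only if $\Sigma=\varnothing$. Suppose $F$ has two different determinants, with tuples $(n_i)\neq(n_i')$. Comparing the two isomorphisms (\ref{orders}), we find $\sum(n_i-n_i')(p_i-q_i)\sim0$. By Lemma \ref{admissible}, $|n_i-n_i'|\le r-2+b_i$. So, i) fails.

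Conversely, let $(\ell_i)$ be a relation as in i). Choose $n_i,n_i'\in\{1-b_i,\dots,r-1\}$ with $n_i-n_i'=\ell_i$, and set $m_i:=r-b_i-n_i$, $m_i':=r-b_i-n_i'$. Since $\wt X$ has positive genus, it carries a polystable vector bundle $E$ of rank $r$ with
$$
\det E\ \cong\ \wt L\Bigl(-\sum(n_ip_i+m_iq_i)\Bigr)\ \cong\ \wt L\Bigl(-\sum(n_i'p_i+m_i'q_i)\Bigr).
$$
The sheaf $F:=\nu_*E$ has degree $d$ and type $r$ at every node. Its saturated subsheaves are the direct images of the subbundles of $E$, and $\nu_*$ preserves ranks and Euler characteristics. Hence, $F$ is polystable. If $b_i=0$, the integers $m_i,n_i,m_i',n_i'$ are positive. So, the direct images of the two displayed subsheaves of $\wt L$ are contained in $L$. Composing with $\ext^rF\lra\nu_*\det E$, we obtain two different determinants of $F$.\qed

\subsection{Dependence on the Smoothing}
Condition iii) implies iv), by Theorem \ref{quotient}, i). It remains to prove

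\begin{Prop}\label{dependence}
If $\wt X$ has positive genus and condition {\rm i)} fails, then infinitely many different closed subschemes of $U_X(r,d)$ are specializations.
\end{Prop}
\begin{proof}
For every $\ell\neq0$ with all $|\ell_i|\le r-1$, the condition $\sum\ell_i(p_i'-q_i)\sim0$ on $(p_1',\dots,p_s')$ defines a proper closed subset of $\wt X^s$, because the genus is positive. Choose an arc $(p_i(t_1))$ through $(p_1,\dots,p_s)$ whose generic point avoids these finitely many subsets. Gluing $p_i(t_1)$ to $q_i$ gives a deformation of $X$ over $k[[t_1]]$.

The universal deformation of $X$ has coordinates $\tau_1,\dots,\tau_{3g-3}$, such that the $i$-th node deforms to $xy=\tau_i$ (\cite{DM}, Section 1). Our deformation is given by $\tau_i=0$, $i\le s$, and certain power series $\tau_j=f_j(t_1)$, $j>s$. Let $R:=k[[t_1,t_2]]$, and define $\cX$ by $\tau_i=t_2^2$, $i\le s$, and $\tau_j=f_j(t_1)$, $j>s$. By Theorem \ref{faltings} in rank one, $L$ deforms to a sheaf $\cL$ on $\cX$: take $\xi_i=\eta_i=t_2$ whenever $b_i=1$.

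\begin{Claim}
For this family, $\cN$ is not flat over $S$.
\end{Claim}
Look again at the sequence (\ref{conductor}). Since i) fails, some polystable sheaf has two determinants, so $\cC\neq0$, by Theorem \ref{quotient}, iii). Over $S^\circ=\{t_2\neq0\}$, the scheme $\cN$ is normal. Let $k'$ be an algebraic closure of $k((t_1))$. The ring $k'[[t_2]]$ is faithfully flat over the localization $R_{(t_2)}$, and forming $\cN$ commutes with this flat base change. The closed fibre of the family over $k'[[t_2]]$ satisfies i), by the choice of the arc. Applying the results proved so far over $k'$, we see that $\cN\times\Spec k'[[t_2]]$ is normal. Hence, so is $\cN\times\Spec R_{(t_2)}$. Thus, $\cC$ is supported in the closed fibre, and
$$
\mathcal Tor_2^R(\cC,k)\ \cong\ \ker(t_1)\cap\ker(t_2)\ \subset\ \cC
$$
is not zero. If $\cN$ were flat, (\ref{conductor}) would be a flat resolution of $\cC$ of length one. This proves the claim.

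Over $S^\circ$, the scheme $\cN$ is flat and defines a section of the relative Hilbert scheme of $\cU$. Let $S'$ be the closure of this section. It is projective and birational over $S$. If its closed fibre were finite, then $S'\lra S$ would be finite, hence an isomorphism. The universal subscheme would then be a flat extension of $\cN|_{S^\circ}$, that is, equal to $\cN$, contrary to the claim.

So, the closed fibre of $S'$ has infinitely many closed points, and they represent different subschemes of $U_X(r,d)$. Through each of them, choose an arc in $S'$ with generic point over $S^\circ$. Pulling back $(\cX,\cL)$ gives a smoothing. The pullback of the universal subscheme is flat over $k[[\tau]]$, and its generic fibre is the moduli space with fixed determinant. Therefore, its closed fibre is the specialization for this smoothing.
\end{proof}

This finishes the proof of the main theorem.

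\begin{Ex}\label{example}
Let $\wt X$ be a double cover of $\mathbb P^1$ of genus $g-1\ge1$, and obtain $X$ by identifying two ramification points $p$, $q$. Then, $2p\sim2q$. Conjecture (b) fails for all $r\ge4$ if $L$ is invertible, and for all $r\ge3$ if it is not. Suppose $r=4$ and $L$ is invertible. Two determinants of the same sheaf must have $n=1$ and $n'=3$, so that $a=4$. Thus, $\Sigma$ consists of the classes of the sheaves $\nu_*E$ with $E$ polystable and $\det E\cong\wt L(-p-3q)$. If $g=2$ and $d$ is odd, there is exactly one such bundle $E$ on the elliptic curve $\wt X$. In this case, $N$ has dimension $15$ and exactly one embedded point.
\end{Ex}

\begin{Rem}
If $L$ is invertible, there is a stable vector bundle on $X$ with determinant $L$: stable bundles exist \cite{Seshadri}, and $\Pic^0(X)$ is divisible. Such a bundle has just one determinant, so $\Sigma\neq N$. The nilpotent elements of $N$ then come from embedded components, and $\wt N$ is the normalization of the variety $U_X(r,L)$. By Theorem \ref{quotient}, that variety fails to be normal exactly along $\Sigma$, while its normalization always has rational singularities and is a flat degeneration of the moduli spaces on the nearby smooth curves.
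\end{Rem}

\begin{thebibliography}{99}
\bibitem{BG} P.~Belkale, A.~Gibney, \emph{On finite generation of the section ring of the determinant of cohomology line bundle}, Trans.\ Amer.\ Math.\ Soc.\ {\bf 371} (2019); arXiv:1606.08726.
\bibitem{Bhosle} U.N.~Bhosle, \emph{Vector bundles with a fixed determinant on an irreducible nodal curve}, Proc.\ Indian Acad.\ Sci.\ Math.\ Sci.\ {\bf 115} (2005); arXiv:math/0512318.
\bibitem{Boutot} J.-F.~Boutot, \emph{Singularit\'es rationnelles et quotients par les groupes r\'eductifs}, Invent.\ Math.\ {\bf 88} (1987), 65--68.
\bibitem{DM} P.~Deligne, D.~Mumford, \emph{The irreducibility of the space of curves of given genus}, Publ.\ Math.\ IH\'ES {\bf 36} (1969), 75--109.
\bibitem{Faltings} G.~Faltings, \emph{Moduli-stacks for bundles on semistable curves}, Math.\ Ann.\ {\bf 304} (1996), 489--515.
\bibitem{NS} D.S.~Nagaraj, C.S.~Seshadri, \emph{Degenerations of the moduli spaces of vector bundles on curves I}, Proc.\ Indian Acad.\ Sci.\ Math.\ Sci.\ {\bf 107} (1997), 101--137.
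\bibitem{Popov} V.L.~Popov, \emph{Contraction of the actions of reductive algebraic groups}, Math.\ USSR Sb.\ {\bf 58} (1987), 311--335.
\bibitem{Schmitt12} A.H.W.~Schmitt, \emph{On the modular interpretation of the Nagaraj--Seshadri locus}, J.\ Reine Angew.\ Math.\ {\bf 670} (2012), 145--172.
\bibitem{Seshadri} C.S.~Seshadri, \emph{Fibr\'es vectoriels sur les courbes alg\'ebriques}, Ast\'erisque {\bf 96} (1982).
\bibitem{Simpson} C.T.~Simpson, \emph{Moduli of representations of the fundamental group of a smooth projective variety I}, Publ.\ Math.\ IH\'ES {\bf 79} (1994), 47--129.
\bibitem{Stacks} The Stacks Project Authors, \emph{The Stacks Project}.
\bibitem{Sun} X.~Sun, \emph{Moduli spaces of ${\rm SL}(r)$-bundles on singular irreducible curves}, Asian J.\ Math.\ {\bf 7} (2003); arXiv:math/0303198.
\bibitem{Timashev} D.A.~Timashev, \emph{Homogeneous spaces and equivariant embeddings}, Encyclopaedia Math.\ Sci.\ {\bf 138}, Springer, 2011.
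\bibitem{Vinberg} E.B.~Vinberg, \emph{On reductive algebraic semigroups}, Amer.\ Math.\ Soc.\ Transl.\ (2) {\bf 169} (1995), 145--182.
\end{thebibliography}

\end{document}
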